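# Heavy tails and the inconsistency of deep Gaussian process posteriors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deep Gaussian process priors with heavy-tailed inverse lengthscales attain near-minimax adaptive rates when the likelihood is tempered, and the standard posterior has been conjectured to do the same. We disprove this for the deep horseshoe Gaussian process with four or more layers. In binary classification and in density estimation, the posterior mass of a fixed $L^1$-neighbourhood of the truth tends to zero almost surely, for a family of truths that is dense in an open set of smooth functions. At the same truths every tempered posterior converges at an almost parametric rate. In Gaussian regression with known variance, the worst-case rate of the standard posterior over any Hölder ball is no faster than $n^{-1/4-o(1)}$. The cause is that heavy tails allow a hidden unit to act as white noise at a polynomial cost in prior probability.

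## 1. Introduction

A basic requirement of a nonparametric Bayesian method is that its posterior concentrate around the truth. The classical theory [20, 16] has two ingredients. The prior should give enough mass to Kullback–Leibler neighbourhoods of the truth, and exponentially small mass to the part of the model that is too complex to be tested. The second requirement disappears when the likelihood is raised to a power $\rho<1$ [22, 23].

The difference matters for heavy-tailed priors. Agapiou and Castillo [1] found that polynomial tails give automatic adaptation to smoothness. Such tails make exponentially small probabilities hard to obtain, and outside the white noise setting their results are for $\rho<1$. Tempering is also used in [2, 11, 12, 19]. In Section A of their supplement, the authors of [1] ask whether it is needed. They single out the deep horseshoe Gaussian process of Castillo and Randrianarisoa [12], and conjecture that its guarantees carry over to $\rho=1$.

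We show that they do not. Over a $\beta$-Hölder ball in dimension $d$, the picture is as follows.

| Model | $\rho<1$ | $\rho=1$ |
|---|---|---|
| Classification, density estimation | $n^{-\beta/(2\beta+d)}$ up to logarithms | inconsistent |
| Gaussian regression | $n^{-\beta/(2\beta+d)}$ up to logarithms | no faster than $n^{-1/4-o(1)}$ |

*Deep Gaussian process priors.* Deep Gaussian processes were introduced in [13], and we use the construction of [12]. Let $I=[-1,1]$ and $\Psi(t)=(t\wedge1)\vee(-1)$. Let $W$ be the centred Gaussian process on $\mathbb R^k$ with covariance $e^{-|s-t|^2}$, and $\mathbb H$ its reproducing kernel Hilbert space (RKHS). A *unit* with $k$ inputs is the random function
$$s\mapsto\Psi(W(As)),\qquad s\in I^k,$$
where $A=\mathrm{diag}(A_1,\dots,A_k)$ has i.i.d. positive entries independent of $W$.

Given an architecture $(q,d_1,\dots,d_q)$, with $d_0=d$ and $d_{q+1}=1$, the prior $\Pi$ is the law of
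$$f=g_q\circ\cdots\circ g_0. \tag{1}$$
The coordinates of the layers $g_i:I^{d_i}\to I^{d_{i+1}}$ are independent units. The inverse lengthscales $A_j$ in layer $i$ have a density $\pi_i$, and we assume that for some $b_i,c_i>0$,
$$\pi_i(t)\ge c_i\,(t\wedge t^{-1})^{b_i},\qquad t>0. \tag{2}$$
This holds for the half-Cauchy density, and for the half-horseshoe density that defines the deep horseshoe Gaussian process.

The architecture may be fixed or random, subject to
$$\Pi[q\ge3,\ d_1\ge2]>0,\qquad \Pi[d_q>t]\le Ce^{-ct}\quad(t>0) \tag{3}$$
for some $c,C>0$. For instance, the depth may have any law with full support and the widths may be geometric or Poisson. The prior does not depend on $n$.

*Frequentist analysis of posterior distributions.* Let $\mu$ be a probability measure on $I^d$ with a bounded Lebesgue density. The data $\mathcal D_n$ are $n$ i.i.d. observations with density $p_f$ from one of three models.

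- **(C)** Classification: $X\sim\mu$ and $P(Y=1\mid X)=\Lambda(f(X))$, for a $C^\infty$ link $\Lambda:I\to[0,1]$ with $\Lambda'>0$.
- **(D)** Density estimation: $X$ has $\mu$-density $e^f/\int e^fd\mu$. In this model we set $\Lambda=\exp$.
- **(R)** Regression: $X\sim\mu$ and $Y=f(X)+\xi$, with $\xi$ standard normal and independent of $X$.

For a true function $f_0$, let $L_n(f)$ be the likelihood ratio of $f$ to $f_0$. The $\rho$-posterior $\Pi_\rho[\,\cdot\mid\mathcal D_n]$ has $\Pi$-density proportional to $L_n^\rho$, and we drop the subscript when $\rho=1$. We write $\Phi$ and $\varphi$ for the standard normal distribution function and density. Constants $c,C$ may change from line to line.

*Outline and informal description of the results.* A unit with inverse lengthscales of order $n^5$ evaluates its Gaussian process at far-apart points, which gives almost independent normal values $z(X_i)$. A unit with very small inverse lengthscales can compute a polynomial $R$, and $\Psi$ can compute thresholds. Under (2), each of these operations costs only a power of $n$ in probability. So the prior gives mass $n^{-C}$ to networks that essentially compute
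$$x\mapsto\operatorname{sign}(R(x)-z(x)).$$
Each of these functions is far from any smooth truth. Their *average* likelihood, however, matches that of a smooth truth of probit type.

A function close to that truth must take many different values. These are values of the last Gaussian layer, and the data determine them to polynomial accuracy. We prove that this costs an arbitrarily large power of $n$, whatever the hidden layers do. The posterior therefore stays away from the truth.

Section 2 treats models (C) and (D), and Section 3 treats regression. Section 4 states the underlying prior mass bounds. A discussion follows in Section 5 and the proofs in Section 6.

*Comparison with earlier work.*

- *Inconsistency despite prior mass.* Barron, Schervish and Wasserman [7] construct a prior that is Hellinger inconsistent at the uniform density; see [6] for a recent analysis. Diaconis and Freedman [14] find hierarchical priors in binary regression that fail at the constant success probability $1/2$. The idea that an average of oscillating functions can imitate the truth comes from these examples. Both concern a single, constant truth. To our knowledge, failure on a locally dense set of smooth truths was not known for a prior with minimax-adaptive prior mass. The failures of untempered Bayes in [17] arise from misspecification, which is absent here.
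- *Deep Gaussian processes.* Standard posteriors contract when the layers are conditioned to satisfy smoothness constraints [15, 5]. For the unconstrained prior (1), [12] proves adaptive rates in regression for $\rho<1$, and for $\rho=1$ after adding a suitable prior on the noise variance. Our regression result concerns their model with known variance.
- *Tools.* The sign network is the latent variable form of the probit model [3]. Lemma 1 is a higher-order version of the freezing of paths in [12], related to the flat limit in [8]. Bounding a posterior by comparing prior mass with the marginal likelihood is standard; see [10].

## 2. Classification and density estimation

Let $R$ be a non-constant polynomial with $\sup_{I^d}|R|<1$. Define $f_0:I^d\to(-1,1)$ by
$$\Lambda(f_0)=\Lambda(-1)+\{\Lambda(1)-\Lambda(-1)\}\,\Phi(R). \tag{4}$$
This function is infinitely differentiable. With the link $\Lambda(t)=(1+t)/2$ and $R$ affine, (4) is an ordinary linear probit model.

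**Theorem 1.** *In model (C) or (D), let the prior satisfy (2) and (3), and let $f_0$ be given by (4). There exists $\delta>0$ such that, almost surely under $f_0$,*
$$\Pi\big[\|p_f-p_{f_0}\|_1\le\delta\mid\mathcal D_n\big]\to0.$$

By Proposition 1 below, the $\rho$-posterior at the same truth contracts at rate $n^{-1/2+\varepsilon}$, for every fixed $\rho<1$ and $\varepsilon>0$. It is consistent even for $\rho_n=1-n^{-1+\varepsilon}$, $0<\varepsilon<1$. The transition at $\rho=1$ is thus abrupt.

The failure of rates extends to typical smooth truths. Let $\mathcal U$ be the set obtained from (4) when $R$ ranges over all $C^\infty$ functions with $\sup|R|<1$. It is open in $C^\infty(I^d)$. For the logistic link it contains every smooth $f_0$ with $\|f_0\|_\infty\le0.6$.

**Corollary 1.** *In model (C) or (D), assume (2) and (3), and let $\delta_n\to0$ be any sequence. For all $f_0$ in a dense $G_\delta$ subset of $\mathcal U$,*
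$$\liminf_n E_{f_0}\Pi\big[\|p_f-p_{f_0}\|_1\le\delta_n\mid\mathcal D_n\big]=0.$$

The failure also shows in a simple real parameter. In model (C), let $V(f)=\int\Lambda(f)(1-\Lambda(f))\,d\mu$ be the mean conditional variance of the label.

**Corollary 2.** *In the setting of Theorem 1, model (C), almost surely*
$$\Pi[V(f)\le V(f_0)-\delta^2/8\mid\mathcal D_n]\to1.$$

The posterior becomes certain that the labels are less noisy than they are. In particular, quantile credible intervals for $V(f)$ have asymptotic coverage zero.

## 3. Nonparametric regression

When the noise variance is known, the data can detect additional noise of standard deviation much larger than $n^{-1/4}$. At that scale the same mechanism operates.

**Theorem 2.** *In model (R), let the prior satisfy (2) and (3). Suppose that it charges finitely many architectures, and that $\int_t^\infty\pi_i\le Ct^{-c}$ for all $i$ and $t\ge1$. With $R$ as in Section 2, let*
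$$f_{0,n}=n^{-1/4}\{2\Phi(R)-1\}.$$
*Then, for every $\varepsilon>0$,*
$$E_{f_{0,n}}\Pi\big[\|f-f_{0,n}\|_{L^2(\mu)}\le n^{-1/4-\varepsilon}\mid\mathcal D_n\big]\to0.$$

The theorem applies to the fixed-architecture prior Deep-HGP$(q_{\max},d_{\max})$ of [12], with $q_{\max}\ge3$, $d_{\max}\ge2$ and fixed horseshoe scales. The functions $f_{0,n}$ eventually belong to every Hölder ball centred at zero. Hence the standard posterior misses the minimax rate by a power of $n$ whenever $\beta>d/2$. Taking $R(x)=x_1/2$ gives the same conclusion over functions of one active variable whenever $\beta>1/2$.

## 4. Prior mass bounds and $\rho$-posterior convergence

### 4.1. Tempered posteriors

The next result is essentially known [12, 21], and we record it for comparison. Let $\mathrm{dist}(f,f_0)$ be $\|p_f-p_{f_0}\|_1$ in models (C) and (D), and $\|f-f_0\|_{L^2(\mu)}$ in model (R).

**Proposition 1.** *Assume (2). Let $\beta,M>0$ and $m<1$, and let $\rho_n\in(0,1)$ be bounded away from zero. For some $\kappa>0$, with $\varepsilon_n=n^{-\beta/(2\beta+d)}(\log n)^\kappa$,*
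$$\sup_{\|f_0\|_{C^\beta}\le M,\ \|f_0\|_\infty\le m}E_{f_0}\Pi_{\rho_n}\Big[\mathrm{dist}(f,f_0)>\frac{\varepsilon_n}{\sqrt{1-\rho_n}}\ \Big|\ \mathcal D_n\Big]\to0.$$

### 4.2. The marginal likelihood

**Proposition 2.** *Assume (2) and (3). There exists $C_0>0$ such that the probability of the event $\{\int L_n\,d\Pi<n^{-C_0}\}$ is $O(n^{-2})$ under the truth (4) in models (C) and (D), and is $o(1)$ under $f_{0,n}$ in model (R).*

### 4.3. Upper bounds on prior mass

Theorem 1 requires more than a small-ball estimate. A ball of fixed radius has fixed positive prior mass, and it contains networks that use noise of small amplitude. The data constrain only local averages of such functions. The next bound therefore concerns averages of the output process against arbitrary measures.

**Proposition 3.** *For all integers $K,L\ge1$ and $\gamma\in(0,1)$, there exist $\eta\in(0,\gamma/4]$ and $n_0$ with the following property. Let $n\ge n_0$ and $w\le L\log n$, and let $\nu_1,\dots,\nu_K$ be probability measures on $\mathbb R^w$. Let $y_1,\dots,y_K\in I$ be such that $-1,0,1,y_1,\dots,y_K$ are pairwise at distance at least $\gamma$. Then, for all $v\in\mathbb R^K$,*
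$$\Pr\Big[\max_k\int|\Psi(W)-y_k|\,d\nu_k\le\eta,\ \ \max_k\Big|\int\Lambda(\Psi(W))\,d\nu_k-v_k\Big|\le n^{-1/3}\Big]\le n^{-K/5}.$$

In Theorem 2 the truth has small amplitude, so the output layer can be almost linear at little cost. There we need a bound that involves all layers.

**Proposition 4.** *Suppose the prior charges finitely many architectures and $\int_t^\infty\pi_i\le Ct^{-c}$ for all $i$ and $t\ge1$. Let $\chi$ be real analytic on $\mathbb R^d$ and not a polynomial. For all $\varepsilon,K>0$ and large $n$,*
$$\Pi\big[\|n^{1/4}f-\chi\|_{L^2(\mu)}\le n^{-\varepsilon}\big]\le n^{-K}.$$

## 5. Discussion

Heavy tails give adaptation because polynomially large parameters have only polynomially small probability. Inside a composition, the same property makes white noise and accurate arithmetic cheap. The standard posterior then rewards families of functions that fit the data collectively, although no member is close to the truth. Theory for $\rho<1$ can therefore misrepresent the standard posterior, even for a prior designed for practical use in a well-specified model.

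*Scope.* The results are asymptotic, with constants far too large to indicate a sample size at which the effect appears. They concern the posterior distribution, and make no claim about its mean. They also say nothing against the separate conjecture of [1] on heavy-tailed series priors, which involve no composition.

*Open directions.* Theorem 2 refutes the uniform, or minimax, form of the conjecture in regression. We do not know whether a single fixed smooth truth exhibits the slow rate there. Our construction uses four layers, the clipping $\Psi$ and both tails in (2). It does not decide the behaviour of shallower networks, unclipped layers or log-normal lengthscales.

## 6. Proof of the main results

For any measurable set $B$ and test $\phi_n$, Fubini's theorem gives
$$E_{f_0}\Pi[B\mid\mathcal D_n]\le P_{f_0}\Big(\int L_nd\Pi<n^{-C_0}\Big)+E_{f_0}\phi_n+n^{C_0}\int_BE_f(1-\phi_n)\,d\Pi(f). \tag{5}$$

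**Proof of Theorem 1.** Take $C_0$ from Proposition 2. Choose $K\ge5(C_0+3)$, and by (3) choose $L$ such that $\Pi[d_q>L\log n]=O(n^{-C_0-2})$.

Level sets of $R$ are Lebesgue-null, so the image of $\mu$ under $f_0$ has no atoms. Pick $K+3$ distinct points $y'_k$ in its support, and call their smallest gap $3\gamma$. Let $\eta$ be given by Proposition 3. The sets $J_k=\{|f_0-y'_k|\le\eta/3\}$ have positive $\mu$-measure, and we put $\mu_k=\mu(\cdot\mid J_k)$.

Set $c_f=0$ in model (C), and $c_f=\log(\int e^fd\mu/\int e^{f_0}d\mu)\in[-2,2]$ in model (D). Since all functions involved are bounded and $\Lambda'>0$,
$$\|f-f_0-c_f\|_{L^1(\mu)}\le C\|p_f-p_{f_0}\|_1.$$
We can thus choose $\delta$ so that every $f$ in $B=\{\|p_f-p_{f_0}\|_1\le\delta\}$ satisfies
$$\int|f-y'_k-c_f|\,d\mu_k\le2\eta/3\quad\text{for all }k.$$

Let $m_k(f)$ be $P_f(X\in J_k,Y=1)$ in model (C) and $P_f(X\in J_k)$ in model (D). Define
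$$B_n=\{f\in B:\ \max_k|m_k(f)-m_k(f_0)|\le n^{-2/5}\}.$$
Let $\phi_n$ reject when one of the corresponding empirical frequencies differs from $m_k(f_0)$ by more than $n^{-2/5}/2$. By Hoeffding's inequality, its errors under $f_0$ and on $B\setminus B_n$ are at most $C\exp(-n^{1/5}/2)$.

It remains to bound $\Pi[B_n]$. For $f\in B_n$, let $t$ be a nearest point to $c_f$ in $n^{-1}\mathbb Z\cap[-2,2]$. For large $n$ and all $k$,
$$\int|f-y'_k-t|\,d\mu_k\le\eta,\qquad\Big|\int\Lambda(f)\,d\mu_k-e^t\int\Lambda(f_0)\,d\mu_k\Big|\le n^{-1/3}. \tag{6}$$

Fix $t$. As $|f|\le1$, the event (6) is empty unless all the points $y'_k+t$ lie in $[-1-\eta,1+\eta]$. At most three of them are within $\gamma$ of $\{-1,0,1\}$. So $K$ of them satisfy the conditions of Proposition 3.

Condition on the architecture and on all prior variables except the Gaussian process $W$ of the output unit. Then $f=\Psi(W\circ u)$ for a fixed continuous map $u:I^d\to\mathbb R^{d_q}$. If $d_q\le L\log n$, Proposition 3 with $\nu_k=\mu_k\circ u^{-1}$ bounds the conditional probability of (6) by $n^{-K/5}$. Summing over $t$,
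$$\Pi[B_n]\le\Pi[d_q>L\log n]+(4n+1)n^{-K/5}=O(n^{-C_0-2}).$$
By (5), $E_{f_0}\Pi[B\mid\mathcal D_n]=O(n^{-2})$. This is summable, which gives almost sure convergence. ∎

**Proof of Corollary 1.** Let $e_n(f_0)$ be the expectation in the statement. If $f_j\to f_0$ uniformly, the laws of $\mathcal D_n$ converge in total variation. Also, the ball of radius $\delta_n$ about $p_{f_j}$ eventually lies in any larger ball about $p_{f_0}$. So $e_n$ is upper semicontinuous, and
$$O_N=\bigcup_{n\ge N}\{e_n<1/N\}$$
is open in $\mathcal U$. By Theorem 1 it contains all functions (4). These are dense in $\mathcal U$, because non-constant polynomials are dense in $C^\infty(I^d)$. By Baire's theorem, $\bigcap_NO_N$ is a dense $G_\delta$. ∎

**Proof of Corollary 2.** With $\Delta=\Lambda(f)-\Lambda(f_0)$,
$$V(f)-V(f_0)=\int\Delta\,(1-2\Lambda(f_0))\,d\mu-\int\Delta^2d\mu.$$
The first integral is the difference between the means of the bounded continuous function $y(1-2\Lambda(f_0(x)))$ under $p_f$ and $p_{f_0}$. The proof of Proposition 1 shows that $p_{f_0}$ is in the Kullback–Leibler support of the prior. By Schwartz's theorem [20] the posterior is then almost surely weakly consistent, so this integral tends to zero in posterior probability. By Theorem 1, the second integral exceeds $\delta^2/4$ with posterior probability tending to one. ∎

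**Proof of Theorem 2.** The function $\chi=2\Phi(R)-1$ is analytic, bounded and non-constant on $\mathbb R^d$, so it is not a polynomial. Apply (5) with $\phi_n=0$, Proposition 2, and Proposition 4 with $K=C_0+1$. ∎

**Proof of Proposition 1.** The approximation and small-ball estimates of [21, Lemmas 4.3 and 4.6] give, for $g$ in a ball of $C^\beta(I^k)$ and large $a$,
$$\Pr\Big[\sup_{s\in I^k}|W(as)-g(s)|\le Ca^{-\beta}\Big]\ge\exp\{-Ca^k(\log a)^{1+k}\}.$$
On this event the same bound holds for $W(As)$, with a larger constant, when all $A_j/a\in[1-a^{-(\beta\vee1)},1]$. By (2), this condition on $A$ has probability at least $a^{-C}$.

Fix an architecture of positive mass and put $r_n=n^{-\beta/(2\beta+d)}$. Apply the bound, with accuracy $r_n$, to the first unit of each layer. In layer $0$ take $g=f_0$. In layer $i\ge1$ take $g(s)=s_1$, viewed as a function of smoothness $\beta d_i/d$. Since $\Psi$ is 1-Lipschitz and fixes $I$,
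$$\Pi[\|f-f_0\|_\infty\le Cr_n]\ge\exp\{-nr_n^2(\log n)^C\}.$$
On this set, the Kullback–Leibler divergence and the variance of the log-likelihood ratio of one observation are $O(r_n^2)$.

We now use [18, Theorem 17], recalled in [1, Section D]. It states that if both quantities are at most $e_n^2$ on a set of prior mass at least $e^{-n\rho_ne_n^2}$, with $n\rho_ne_n^2\to\infty$, then the $\rho_n$-posterior concentrates where the Rényi divergence of order $\rho_n$ is at most $C\rho_ne_n^2/(1-\rho_n)$. The error bound depends on the truth only through this condition. In all three models the divergence is at least $c\rho_n\,\mathrm{dist}(f,f_0)^2$, which concludes the proof. ∎

**Proof of Proposition 2.** *Step 1: construction of the networks.* Fix an architecture of positive mass with $q\ge3$ and $d_1\ge2$. Let $(A^\circ,W^\circ)$ be the variables of the second unit of layer $0$. Require all $A_j^\circ\ge n^5$, which has probability at least $n^{-C}$. If $\omega$ collects all prior variables other than $W^\circ$, we can write
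$$f(x)=F_\omega(x,W^\circ(A^\circ x)),$$
where $F_\omega(x,z)$ is the output of the network when that unit is set to $\Psi(z)$.

Say that a unit *carries $v$ at $(c,\alpha)$* if its output is $c+\alpha v$. Every unit carries its own output at $(0,1)$, and we use this convention for the inputs that we do not control. Put $a=n^{-3}$ and $D=\deg R$. We apply Lemma 1 to the first unit of each hidden layer, with degree $D$ in layer $0$ and degree $1$ afterwards. All error terms below are uniform in $(x,z)$.

- In layer $0$ take $c_0=0$ and $Q=R$. The unit carries $R(x)+O(a)$ at $(0,a^D)$.
- In layer $1$ take $c_0=1$ and $Q(v)=v_1-v_2$. Because of the clipping at $1$, the unit carries $\min\{R(x)-\Psi(z),0\}+O(a)$ at $(1,a)$.
- In layer $2$ take $c_0=-1$ and $Q(v)=v_1+1/n$. Because of the clipping at $-1$, the unit carries $S(x,z)+O(n^{-2})$ at $(-1,a/n)$, where
$$S(x,z)=\max\big\{0,\ 1+n\min(R(x)-\Psi(z),0)\big\}\in[0,1].$$
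- In layers $3\le i<q$ take $c_0=0$ and $Q(v)=v_1$.

The first input of the output unit then carries $S+O(n^{-2})$ at some $(c,\alpha)$ with $\alpha\ge n^{-4}$. For large $n$, we have $S=1$ if $z\le R(x)$, and $S=0$ if $z\ge R(x)+1/n$.

In models (C) and (D), require of the output unit that $A_1\alpha\in[1,1+1/n]$ and $A_j\le1/n$ for $j\ge2$. Require also that $W(A_1ce_1+\cdot)$ be at most $-1$ on a fixed small ball about $0$, and at least $1$ on a fixed small ball about $e_1$. By stationarity and continuity, this last event has a fixed positive probability. We obtain
$$F_\omega(x,z)=1\ \text{ if }z\le R(x),\qquad F_\omega(x,z)=-1\ \text{ if }z\ge R(x)+1/n. \tag{7}$$

In model (R), apply Lemma 1 to the output unit with $a=n^{-1/4}$, $c_0=0$ and $Q(v)=2v_1-1$. We obtain
$$F_\omega(x,z)=n^{-1/4}\{2S(x,z)-1\}+O(n^{-1/2}). \tag{8}$$

These requirements concern distinct units, and none involves $W^\circ$. They define a set $\Omega_n$ of values of $\omega$ with prior probability at least $n^{-C}$.

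*Step 2: independence.* Fix $\omega\in\Omega_n$, and write $E^\circ$ for expectation over $W^\circ$. At any $n+1$ or fewer points that are pairwise $n^{-4}$ apart, the covariance matrix $\Sigma$ of $W^\circ(A^\circ\cdot)$ has off-diagonal entries at most $e^{-n^2}$. The Kullback–Leibler divergence of $N(0,\Sigma)$ from the standard normal law is at most $\|\Sigma-\mathrm{Id}\|_F^2/2$. By Pinsker's inequality, the two laws are within total variation distance $ne^{-n^2}$.

The design density is bounded, so $X_1,\dots,X_n$ are pairwise $n^{-4}$ apart with probability $1-O(n^{-2})$. We work on this event. Let $\zeta$ be standard normal.

*Step 3: models (C) and (D).* By (4) and (7),
$$m(x):=E\Lambda(F_\omega(x,\zeta))=\Lambda(f_0(x))+O(1/n).$$
In model (C), Step 2 gives
$$E^\circ\prod_ip_f(X_i,Y_i)\ge\prod_im(X_i)^{Y_i}(1-m(X_i))^{1-Y_i}-ne^{-n^2}.$$
As $p_{f_0}$ is bounded away from zero, it follows that $E^\circ L_n\ge c$.

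In model (D), put $T=\prod_ie^{f(X_i)}$ and $N=\int e^fd\mu$. Jensen's inequality under the law tilted by $T$ gives
$$E^\circ[TN^{-n}]\ge E^\circ T\,\big(E^\circ[TN]/E^\circ T\big)^{-n}.$$
Since $e^{-n}\le T\le e^n$, Step 2 gives $E^\circ T=(1+o(1/n))\prod_im(X_i)$. For $x$ at distance at least $n^{-4}$ from all $X_i$, it also gives
$$E^\circ[Te^{f(x)}]=(1+o(1/n))\,m(x)\,E^\circ T.$$
The remaining $x$ have $\mu$-measure $O(n^{-3})$, and $e^{f(x)}\le e$. Hence
$$E^\circ[TN]/E^\circ T\le(1+C/n)\int e^{f_0}d\mu,$$
and again $E^\circ L_n\ge c$. Integrating over $\Omega_n$ proves the claim in both models.

*Step 4: model (R).* Let $\bar p_\omega(x,y)=E\varphi(y-F_\omega(x,\zeta))$. By (8), the variable $U=F_\omega(x,\zeta)-f_{0,n}(x)$ satisfies $|U|\le Cn^{-1/4}$ and $|EU|\le Cn^{-1/2}$.

At $y=f_{0,n}(x)+\xi$, the ratio $r=\bar p_\omega/p_{f_{0,n}}$ equals $E_\zeta e^{U\xi-U^2/2}$. Taylor's formula gives $|r-1|\le Cn^{-1/2}e^{C|\xi|}$, and also $1/r\le Ce^{C|\xi|}$. Since $r$ has mean one under $f_{0,n}$,
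$$E_{f_{0,n}}[-\log r]=E_{f_{0,n}}[r-1-\log r]\le E_{f_{0,n}}\big[(r-1)^2/r\big]\le C/n.$$

Let $M_n$ be the average of $\prod_ir(X_i,Y_i)$ over $\omega$ conditioned on $\Omega_n$. Then $EM_n=1$, and $E[-\log M_n]\le C$ by Jensen's inequality. Thus $E(\log M_n)_-\le C+1$, and $M_n\ge1/n$ with probability tending to one. Also $\prod_i\varphi(\xi_i)\ge e^{-2n}$ with probability tending to one. On these events Step 2 yields
$$\int L_n\,d\Pi\ge\Pi[\Omega_n]\big(M_n-ne^{2n-n^2}\big)\ge n^{-C_0}.\qquad∎$$

**Proof of Proposition 3.** Constants here depend only on $K,L,\gamma$ and $\Lambda$. Let $\mathcal G$ be the closed set of $g\in C(\mathbb R^w)$ such that $\max_k\int|\Psi(g)-y_k|\,d\nu_k\le\eta$. We may assume $\Pr[W\in\mathcal G]\ge n^{-K}$, as otherwise there is nothing to prove. For $g\in\mathcal G$,
$$\int(|g-y_k|\wedge\gamma)\,d\nu_k\le\eta,\qquad\nu_k(|g|>1)\le\eta/\gamma\le1/4. \tag{9}$$

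*Step 1: a function in $\mathbb H$ that separates the measures.* Let $\mathbb H_1$ be the unit ball of $\mathbb H$. Borell's inequality [9] states that
$$\Pr[W\in\mathcal G+r\mathbb H_1]\ge\Phi\big(\Phi^{-1}(\Pr[W\in\mathcal G])+r\big).$$
For $r=2\sqrt{K\log n}$ the right side exceeds $1/2$. By symmetry of $W$, the set $\mathcal G+r\mathbb H_1$ then meets its negative. So there are $g_1,g_2\in\mathcal G$ with $G=(g_1+g_2)/2\in r\mathbb H_1$. By (9),
$$\int(|G-y_k|\wedge\gamma)\,d\nu_k\le2\eta. \tag{10}$$

*Step 2: directions that act on one measure at a time.* Take $t_0$ from Lemma 2, applied with $L\vee2\sqrt K$ in place of $L$. Put $t=t_0/K$ and $y_0=0$. For $1\le l\le K$ define
$$T_l(y)=\prod_{0\le k\le K,\ k\ne l}\frac{\sin(t(y-y_k))}{\sin(t(y_l-y_k))}.$$
Then $T_l(y_k)=\mathbf 1_{k=l}$, and in particular $T_l(0)=0$. So $T_l$ is a linear combination, with bounded coefficients, of $\sin(jty)$ and $\cos(jty)-1$ for $1\le j\le K$.

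Lemma 2 provides $h_l\in\mathbb H$ with
$$\|h_l\|_{\mathbb H}\le Cn^{1/12},\qquad\|h_l-T_l(G)\|_\infty=o(1).$$
Let $0<\lambda_-\le\Lambda'\le\lambda_+$ on $I$. Each $T_l$ is bounded and Lipschitz, so (10) gives, for every $k$,
$$\sum_l\int|h_l-\mathbf 1_{k=l}|\,d\nu_k\le C\eta+o(1)\le\frac{\lambda_-}{4\lambda_+}, \tag{11}$$
once $\eta$ is small and $n$ is large. This fixes $\eta$. The matrix $(\int h_l\,d\nu_k)$ is strictly diagonally dominant, so the $h_l$ are linearly independent.

*Step 3: slicing.* Suppose that $g,g'\in\mathcal G$ and $g'-g=\sum_la_lh_l$. Write
$$\Lambda(\Psi(g'))-\Lambda(\Psi(g))=\sigma\cdot(g'-g),$$
where $0\le\sigma\le\lambda_+$ everywhere and $\sigma\ge\lambda_-$ on $\{|g|\vee|g'|\le1\}$. By (9), this set has $\nu_k$-measure at least $1/2$. Choose $k$ with $|a_k|=|a|_\infty$. By (11),
$$\Big|\int\{\Lambda(\Psi(g'))-\Lambda(\Psi(g))\}\,d\nu_k\Big|\ge|a|_\infty\Big(\frac{\lambda_-}2-\frac{\lambda_-}4\Big).$$
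If both $g$ and $g'$ belong to the event in the proposition, it follows that $|a|_\infty\le Cn^{-1/3}$. Hence $\|g'-g\|_{\mathbb H}\le Cn^{-1/4}$.

Let $e_1,\dots,e_K$ be an $\mathbb H$-orthonormal basis of the span of the $h_l$. We can write $W=\sum_j\zeta_je_j+W^\perp$, with $\zeta$ standard normal in $\mathbb R^K$ and independent of $W^\perp$. Given $W^\perp$, the values of $\zeta$ for which the event occurs form a set of diameter at most $Cn^{-1/4}$. Its probability is at most $(Cn^{-1/4})^K$, which is below $n^{-K/5}$ for large $n$. ∎

**Proof of Proposition 4.** It suffices to treat one architecture. Number its units $1,\dots,N$, layer by layer. Let $z_j(x)$ be the output of unit $j$ at input $x$, so that $z_N=f$, and put $Z_j(x)=(x,z_1(x),\dots,z_j(x))$. Then
$$z_j=\Psi(W_j\circ u_j),$$
where $u_j$ consists of certain coordinates of $Z_{j-1}$ multiplied by the inverse lengthscales of unit $j$. The process $W_j$ is independent of $(Z_{j-1},u_j)$.

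Consider the following statement.

$(\mathsf S_j)$ *There are $c,\gamma,C>0$ and $D\ge1$ such that, for infinitely many $n$, some non-random polynomial $Q_n$ of degree at most $D$, with coefficients bounded by $n^C$, satisfies*
$$\Pi\Big[\mu\{x:|Q_n(Z_j(x))-\chi(x)|\le n^{-c}\}\ge\gamma\Big]\ge n^{-C}. \tag{12}$$

To verify $(\mathsf S_j)$ one may use a random polynomial with these bounds. Indeed, rounding its coefficients to multiples of $n^{-c-1}$ leaves polynomially many possibilities. One of them satisfies (12) with new constants.

If the proposition fails, Markov's inequality gives $(\mathsf S_N)$ with $Q_n=n^{1/4}z_N$. We show that $(\mathsf S_j)$ implies $(\mathsf S_{j-1})$, and that $(\mathsf S_0)$ is false.

*Removing one unit.* Assume $(\mathsf S_j)$. Put $r_x(t)=Q_n(Z_{j-1}(x),t)-\chi(x)$, a polynomial in $t$. Define
$$S_x=\{t\in I:|r_x(t)|\le n^{-c}\}\quad\text{if }\sup_I|r_x|>n^{-c/2},$$
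and $S_x=\emptyset$ otherwise. These sets do not depend on $W_j$. The Remez inequality states that $\sup_I|r|\le(8/|S|)^D\sup_S|r|$ for a polynomial $r$ of degree at most $D$ and a set $S\subset I$ of Lebesgue measure $|S|$. Hence $|S_x|\le8n^{-c/(2D)}$.

Choose an integer $k\ge2$ with $ck/(4D)\ge C+2$, and put $s=n^{-c/(4Dk)}$. Let $M$ be the $\mu^{\otimes k}$-measure of the tuples $(x_1,\dots,x_k)$ such that the points $u_j(x_i)$ are pairwise at least $s$ apart and $W_j(u_j(x_i))\in S_{x_i}$ for all $i$. By Lemma 3 and Fubini's theorem, $EM=O(n^{-C-2})$.

Choose $D'$ with $n^{C+2}s^{D'+1}\le n^{-c}$. For $C_1$ large, the following hold outside an event of probability $o(n^{-C})$:

- $M\le1/n$, by Markov's inequality;
- the inverse lengthscales of unit $j$ are at most $n^{C_1}$, by the tail assumption;
- all derivatives of $W_j$ of order at most $D'+1$ are bounded by $n$ on the centred cube of half-side $n^{C_1}$, by stationarity, Gaussian tails of suprema, and a union bound over unit cubes.

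With probability at least $n^{-C}/2$, these hold together with the event in (12). Work on this intersection. The set $E=\{x:|r_x(z_j(x))|\le n^{-c}\}$ has measure at least $\gamma$. It is covered by four subsets: those on which $z_j=1$, on which $z_j=-1$, on which $\sup_I|r_x|\le n^{-c/2}$, and the remainder $E'$.

If one of the first three has measure at least $\gamma/4$, substitute $1$, $-1$ or $0$, respectively, for the last variable of $Q_n$. This gives a polynomial in $Z_{j-1}$ that is within $n^{-c/2}$ of $\chi$ on that set.

Otherwise $\mu(E')\ge\gamma/4$. On $E'$ we have $z_j(x)=W_j(u_j(x))\in S_x$. Counting $k$-tuples from $E'$,
$$(\gamma/4)^k\le M+k^2\,\mu^{\otimes2}\{(x,x')\in E'^2:\ |u_j(x)-u_j(x')|<s\}.$$
So there is $x'\in E'$ such that $E''=\{x\in E':|u_j(x)-u_j(x')|<s\}$ has measure at least $(\gamma/4)^k/(2k^2)$.

On $E''$, the value $z_j(x)$ is within $O(ns^{D'+1})$ of the Taylor polynomial of $W_j$ of degree $D'$ at $u_j(x')$, evaluated at $u_j(x)$. This is a polynomial in $Z_{j-1}(x)$ whose coefficients are bounded by a power of $n$. Substitute it for the last variable of $Q_n$. By the choice of $D'$, the result is within $2n^{-c}$ of $\chi$ on $E''$.

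In every case we have found a random polynomial as required. Thus $(\mathsf S_{j-1})$ holds.

*The statement $(\mathsf S_0)$ is false.* It would give polynomials $Q_n$ of degree at most $D$ with $|Q_n-\chi|\le n^{-c}$ on sets whose Lebesgue measure is bounded below. The functions $Q_n-\chi$ lie in a fixed finite-dimensional space of analytic functions. Their supremum norms on $I^d$ are bounded below, because $\chi$ is not a polynomial. After normalisation, a subsequence converges uniformly to a non-zero analytic function that vanishes on a set of positive measure. This is impossible. ∎

*Technical lemmas.*

**Lemma 1.** *Fix $k,D,B\ge1$, and consider a unit with $k$ inputs satisfying (2). There are $C,a_0>0$ with the following property. Let $0<a\le a_0$, $\alpha_1,\dots,\alpha_k\in(0,1]$ and $c_0,\dots,c_k\in I$. Let $Q$ be a polynomial on $\mathbb R^k$ of degree at most $D$ with coefficients bounded by $B$. Then, with probability at least $(a\min_j\alpha_j)^C$,*
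$$\sup_{|v|_\infty\le B}\big|W\big((A_j(c_j+\alpha_jv_j))_{j\le k}\big)-c_0-a^DQ(v)\big|\le Ca^{D+1}.$$

*Proof.* By (2), the event that $A_j\alpha_j\in[a,a+a^2]$ for all $j$ has probability at least $(a\min_j\alpha_j)^C$. Given $A$, the process $\widetilde W=W((A_jc_j)_j+\cdot)$ has the law of $W$.

The polynomial $\widetilde Q(y)=c_0+a^DQ(y/a)$ has coefficients bounded by $B+1$. Let $J$ be the vector of Taylor coefficients of $\widetilde W$ at $0$ up to order $D$. It is a non-degenerate Gaussian vector, because the spectral density of $W$ is positive. So with probability at least $a^C$, it is within $a^{D+1}$ of the coefficient vector of $\widetilde Q$.

The process $\widetilde W$ is the sum of a smooth function depending linearly on $J$ and a smooth process independent of $J$. Given such a value of $J$, its derivatives of order $D+1$ are therefore bounded by a constant on $I^k$ with probability at least $1/2$. Taylor's formula then gives $|\widetilde W(y)-\widetilde Q(y)|\le Ca^{D+1}$ for $|y|_\infty\le2aB$. Take $y_j=A_j\alpha_jv_j$, and note that $y/a=v+O(a)$. ∎

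**Lemma 2.** *For every $L\ge1$ there are $t_0\in(0,1]$ and $\kappa>0$ with the following property. Let $w\le L\log n$ and $|t|\le t_0$. Let $G$ belong to the RKHS $\mathbb H$ on $\mathbb R^w$, with $\|G\|_{\mathbb H}\le L\sqrt{\log n}$. If $F$ is $\sin(tG)$ or $\cos(tG)-1$, there is $h\in\mathbb H$ with*
$$\|h\|_{\mathbb H}\le2n^{1/12},\qquad\|F-h\|_\infty\le2e^{-\sqrt{\kappa\log n}}.$$

*Proof.* For a signed measure $\nu$ on $\mathbb R^w$ of total variation at most one, put
$$U(z)=\iint e^{-z|s-s'|^2}\,d\nu(s)\,d\nu(s'),\qquad\operatorname{Re}z>0.$$
This function is holomorphic and bounded by one, and $U(1)^{1/2}=\sup_{h\in\mathbb H_1}\int h\,d\nu$. Both $F$ and $\mathbb H$ lie in $C_0(\mathbb R^w)$. By the Hahn–Banach theorem, the uniform distance from $F$ to $2n^{1/12}\mathbb H_1$ equals
$$\sup_\nu\Big\{\int F\,d\nu-2n^{1/12}U(1)^{1/2}\Big\}.$$
As $|F|\le2$, it is enough to bound $\int F\,d\nu$ when $U(1)\le n^{-1/6}$.

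We first extend this bound on $U(1)$ to the integers. The Fourier representation
$$U(z)=(4\pi z)^{-w/2}\int e^{-|\xi|^2/(4z)}|\widehat\nu(\xi)|^2d\xi$$
shows that $|U(z)|\le|z|^{-w/2}U(1)$ whenever $\operatorname{Re}(1/z)\ge1$.

Let $\theta=e^{1/(12L)}$. The map $b(z)=(\theta z-1)/(\theta z+1)$ sends the right half-plane conformally onto the unit disc. The condition $|b(z)|\le b(1)$ means that $1/z$ lies in the disc with diameter $[1,\theta^2]$. On that set,
$$|U(z)|\le\theta^wn^{-1/6}\le n^{-1/12}.$$
For an integer $m\ge1$ we have $b(m)\ge b(1)$ and $-\log b(m)\ge2/(\theta m)\ge1/m$. Hadamard's three-circles theorem, applied to $U\circ b^{-1}$, gives
$$U(m)\le n^{-2\kappa/m},\qquad\kappa=\frac1{24\log(1/b(1))}<1.$$

By the product theorem for reproducing kernels [4], $G^m$ belongs to the RKHS of $e^{-m|s-s'|^2}$ with norm at most $\|G\|_{\mathbb H}^m$. Hence $|\int G^md\nu|\le\|G\|_{\mathbb H}^m\,n^{-\kappa/m}$. Put $\ell=\sqrt{\log n}$. Using $\kappa\ell^2/m+m\ge2\sqrt\kappa\,\ell$,
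$$\Big|\int(e^{itG}-1)\,d\nu\Big|\le\sum_{m\ge1}\frac{(t_0L\ell)^m}{m!}e^{-\kappa\ell^2/m}\le\exp\{et_0L\ell-2\sqrt\kappa\,\ell\}.$$
With $t_0=\sqrt\kappa/(eL)$ this is $e^{-\sqrt\kappa\,\ell}$. Taking real and imaginary parts completes the proof. ∎

**Lemma 3.** *Fix $k,w\ge1$. There is $C$ such that, for $s\in(0,1]$, points $u_1,\dots,u_k\in\mathbb R^w$ pairwise at distance at least $s$, and Borel sets $S_i\subset\mathbb R$,*
$$\Pr[W(u_i)\in S_i\text{ for all }i]\le\prod_{i=1}^k\big(Cs^{-k}|S_i|\big).$$

*Proof.* The function
$$h_i(u)=e^{-|u-u_i|^2}\prod_{l\ne i}\Big(1+\frac{\langle u-u_i,u_i-u_l\rangle}{|u_i-u_l|^2}\Big)$$
satisfies $h_i(u_l)=\mathbf 1_{i=l}$. It is a translate of $e^{-|u|^2}$ times a polynomial of degree less than $k$ with coefficients $O(s^{-k})$. Each monomial times $e^{-|u|^2}$ belongs to $\mathbb H$, being a combination of derivatives of the kernel. Thus $\|h_i\|_{\mathbb H}\le Cs^{-k}$.

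For any coefficients $a_l$, the reproducing property gives
$$1=h_i(u_i)-\sum_{l<i}a_lh_i(u_l)\le\|h_i\|_{\mathbb H}\,\operatorname{Var}\Big(W(u_i)-\sum_{l<i}a_lW(u_l)\Big)^{1/2}.$$
So the conditional density of $W(u_i)$ given the preceding values is at most $Cs^{-k}$. Multiplying these bounds gives the result. ∎

## References

[1] Agapiou, S. and Castillo, I. (2024). Heavy-tailed Bayesian nonparametric adaptation. *Ann. Statist.* 52. arXiv:2308.04916.

[2] Agapiou, S., Castillo, I. and Egels, P. (2026). Leveraging tails for adaptation. arXiv:2606.20480.

[3] Albert, J. H. and Chib, S. (1993). Bayesian analysis of binary and polychotomous response data. *J. Amer. Statist. Assoc.* 88.

[4] Aronszajn, N. (1950). Theory of reproducing kernels. *Trans. Amer. Math. Soc.* 68.

[5] Bachoc, F. and Lagnoux, A. (2021). Posterior contraction rates for constrained deep Gaussian processes in density estimation and classification. arXiv preprint.

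[6] Bariletto, N. and Walker, S. G. (2025). On a necessary condition for posterior inconsistency. arXiv:2510.18126.

[7] Barron, A., Schervish, M. J. and Wasserman, L. (1999). The consistency of posterior distributions in nonparametric problems. *Ann. Statist.* 27.

[8] Barthelmé, S., Amblard, P.-O., Tremblay, N. and Usevich, K. (2023). Gaussian process regression in the flat limit. *Ann. Statist.* 51.

[9] Borell, C. (1975). The Brunn–Minkowski inequality in Gauss space. *Invent. Math.* 30.

[10] Castillo, I. (2008). Lower bounds for posterior rates with Gaussian process priors. *Electron. J. Stat.* 2.

[11] Castillo, I. and Egels, P. (2024). Posterior and variational inference for deep neural networks with heavy-tailed weights. arXiv:2406.03369.

[12] Castillo, I. and Randrianarisoa, T. (2024). Deep horseshoe Gaussian processes. arXiv:2403.01737.

[13] Damianou, A. and Lawrence, N. D. (2013). Deep Gaussian processes. *Proc. AISTATS*.

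[14] Diaconis, P. and Freedman, D. A. (1993). Nonparametric binary regression: a Bayesian approach. *Ann. Statist.* 21.

[15] Finocchio, G. and Schmidt-Hieber, J. (2023). Posterior contraction for deep Gaussian process priors. *J. Mach. Learn. Res.* 24.

[16] Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. *Ann. Statist.* 28.

[17] Grünwald, P. and van Ommen, T. (2017). Inconsistency of Bayesian inference for misspecified linear models, and a proposal for repairing it. *Bayesian Anal.* 12.

[18] L'Huillier, A., Travis, L., Castillo, I. and Ray, K. (2023). Semiparametric inference using fractional posteriors. *J. Mach. Learn. Res.* 24.

[19] Nguyen, H. D., Westerhout, J. and Arbel, J. (2026). Sieve-free ReLU Bayesian priors with near-minimax posterior contraction. arXiv:2610.23308.

[20] Schwartz, L. (1965). On Bayes procedures. *Z. Wahrsch. Verw. Gebiete* 4.

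[21] van der Vaart, A. W. and van Zanten, J. H. (2009). Adaptive Bayesian estimation using a Gaussian random field with inverse Gamma bandwidth. *Ann. Statist.* 37.

[22] Walker, S. and Hjort, N. L. (2001). On Bayesian consistency. *J. R. Stat. Soc. Ser. B* 63.

[23] Zhang, T. (2006). From ε-entropy to KL-entropy: analysis of minimum information complexity density estimation. *Ann. Statist.* 34.
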